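\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fl}[1]{\left\lfloor\tfrac{#1}{2}\right\rfloor}

\begin{document}

\title{A Short Proof of the Algebraic-Geometric Integrability of the Pentagram Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F.~Soloviev proved that the spaces of twisted and of closed planar polygons are birational
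to families of Jacobians, on which the pentagram map acts by translations.
We give a short proof that treats both spaces at once, for every number of vertices.
The lines through a vertex are realized as a pencil of degree $g+1$ on the spectral curve,
and the two sides and two short diagonals at that vertex are the members of the pencil
passing through four marked points. This yields the inverse spectral map and the dynamics
together. A dimension count replaces the analysis of the direct spectral map.
\end{abstract}

\section*{Introduction}

The pentagram map of R.~Schwartz~\cite{s92} replaces a polygon by the polygon cut out by its
short diagonals. Schwartz found its integrals~\cite{s08}, and Ovsienko, Schwartz and Tabachnikov
proved Liouville integrability for twisted~\cite{ost10} and closed~\cite{ost13} polygons.
Soloviev~\cite{sol} proved algebraic-geometric integrability in both cases.
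His result consists of the three theorems below, and we reprove all three.
(The fourth theorem of~\cite{sol}, which compares two symplectic structures, is a separate
statement and is not considered here.)

Let $\cP_n$ and $\cC_n$ be the spaces of twisted and closed complex $n$-gons modulo projective
equivalence, and let $q=\lfloor n/2\rfloor$. A \emph{spectral curve} $\Gamma$ is the compact
Riemann surface of an equation
\begin{equation}\label{R}
R(z,k)=k^3-k^2\sum_{j=0}^q J_jz^{j-q}+kz^{-n}\sum_{j=0}^q I_jz^{q-j}-z^{-n}=0 .
\end{equation}
Its points over $z=0$ and $z=\infty$ are marked as $O_1,O_2,O_3$ and $W_1,W_2,W_3$, with $k$
finite and non-zero at $O_1$ and $W_1$. For odd $n$ one has $O_2=O_3$ and $W_2=W_3$.
\emph{Spectral data} consist of such a marked curve and a point $[D]$ of its Jacobian $J(\Gamma)$,
which we realize as the set of divisor classes of degree $g+2$, where $g$ is the genus.

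\begin{thma}\label{A}
Let $n\ge4$. The spectral function of every twisted $n$-gon has the form~\eqref{R}.
For generic $I_j,J_j$ the genus is $g=n-2$ if $n$ is even and $g=n-1$ if $n$ is odd.
The spectral map is an isomorphism of a dense Zariski open set $\cU\subset\cP_n$ onto a dense
Zariski open set of spectral data.
\end{thma}

\begin{thma}\label{B}
The pentagram map preserves the spectral curve. If a polygon and its first $t$ images lie in
$\cU$, then the points $[D_{0,0}],[D_{0,t}]\in J(\Gamma)$ of the polygon and of its $t$-th image satisfy
$$
[D_{0,t}]=\left[D_{0,0}-tO_1+\fl{1+t}W_2+\fl{t}W_3\right],
$$
where the marking is that of the initial polygon. For odd $n$ this is the linear motion
$[D_{0,0}-tO_1+tW_2]$.
\end{thma}

\begin{thma}\label{C}
Let $n\ge5$. The curve~\eqref{R} of a closed $n$-gon has a triple point at $(z,k)=(1,1)$.
Conversely, generic spectral data with this triple point correspond to a closed $n$-gon.
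The triple point condition amounts to five linear relations:
\begin{equation}\label{rel}
\sum I_j=\sum J_j=3,\qquad \sum jI_j=\sum jJ_j=3q-n,\qquad \sum j^2I_j=\sum j^2J_j .
\end{equation}
Theorems~\ref{A} and~\ref{B} hold for $\cC_n$ and these curves, with $g=n-5$ for even $n$ and
$g=n-4$ for odd $n$. Thus a dense open subset of $\cC_n$ is fibred into open subsets of Jacobians
over a base of dimension $2q-3$.
\end{thma}

The proof in~\cite{sol} verifies a zero-curvature equation, counts the poles of the eigenvector,
expands its components at each marked point, and then inverts the construction.
Weinreich~\cite{wei} followed this plan for twisted polygons in all characteristics other than~$2$,
and supplied a missing verification that the generic affine curve is smooth.
For twisted polygons there is a second route. Fock and Marshakov~\cite{fm} placed the map among
the dimer systems of Goncharov and Kenyon~\cite{gk}, whose spectral transform is inverted
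in~\cite{fock,ggk}. That theory describes generic points, whereas closed polygons have
codimension~$8$ and give singular curves. The present proof is shorter for three reasons:
\begin{itemize}
\item We only build a polygon from spectral data and check that it remembers these data.
Comparison of dimensions then shows that almost every polygon is obtained.
No eigenvector or monodromy matrix is ever expanded.
\item The function that produces the difference equation of the polygon is also the equation of
its diagonal. So the dynamics needs no coordinate formula for the map, no Lax pair, and no
mutations or theta functions.
\item One pencil of curves proves the genericity statements, for twisted and closed polygons and
for all $n$. After that, neither closedness nor $n$ modulo $2$ or $3$ requires a separate construction.
\end{itemize}

Several ingredients are borrowed. Producing difference equations from the Riemann--Roch theorem
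is the classical method of Krichever and of van Moerbeke and Mumford, see~\cite{vmm,kr}.
The closest precedent is Fock's paper~\cite{fock}, where linear relations among sections of degree
$g$ bundles give dimer weights. Krichever~\cite{kr} obtains periodic solutions of a different
spectral problem by evaluation on the branches of a multiple point, as we do.
Splitting a difference operator into two halves to describe the pentagram map is due to
Izosimov~\cite{iz}. The divisors $E_i$ below and the genus count appear in~\cite{sol}.
No result of these papers is used in the proof.

\section{Polygons and the pentagram map}

A \emph{twisted $n$-gon} is a sequence of points $v_i\in\CP^2$, $i\in\Z$, no three consecutive ones
collinear, together with a monodromy matrix $M\in SL(3,\C)$ such that $v_{i+n}=Mv_i$.
(For monodromy in $PSL(3,\C)$, see Remark~\ref{psl}.) It is \emph{closed} if $M=\mathrm{Id}$.
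We describe a polygon by its sides $\ell_i=v_iv_{i+1}$. The \emph{pentagram map} $\cT$ keeps $M$ and
replaces $\ell_i$ by the diagonal $v_iv_{i+2}$, so the new $i$-th vertex is
$v_{i-1}v_{i+1}\cap v_iv_{i+2}$.

Passing to a dense open subset, we keep only the polygons in which any four consecutive sides are
in general position. A unique projective transformation takes $\ell_0,\dots,\ell_3$ to four
standard lines. This identifies $\cP_n$ with an open subset of $(\CP^2)^{n-4}\times SL(3,\C)$, and
$\cC_n$ with an open subset of $(\CP^2)^{n-4}$. Both are smooth and irreducible, of dimensions
$2n$ and $2n-8$.

Choose equations of the lines $\ell_i$, that is, row vectors $U_i$, with $U_{i+n}=U_iM^{-1}$.
They satisfy unique relations
\begin{equation}\label{U}
U_{i-1}-\alpha_iU_i=\beta_iU_{i+1}+\gamma_iU_{i+2},
\end{equation}
whose coefficients are non-zero and $n$-periodic. The left side vanishes at $v_i$ and the right
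side at $v_{i+2}$. Hence \emph{the vector~\eqref{U} is an equation of the diagonal $v_iv_{i+2}$.}
Now insert a parameter $z$ and consider the scalar equation
\begin{equation}\label{u}
u_{i-1}-\alpha_iu_i=z(\beta_iu_{i+1}+\gamma_iu_{i+2}).
\end{equation}

\begin{definition}
The \emph{monodromy operator} $T(z)$ is the matrix taking $(u_0,u_1,u_2)^\top$ to
$(u_n,u_{n+1},u_{n+2})^\top$ for every solution of~\eqref{u}.
The \emph{spectral function} of the polygon is $\det(k-T(z))$.
\end{definition}

Another choice of the $U_i$ conjugates $T(z)$ by a constant diagonal matrix. So the coefficients of
the spectral function are well-defined regular functions on $\cP_n$.

\begin{remark}
These are the objects of~\cite{sol}. There the vertices are lifted to vectors with
$V_{i+3}=a_iV_{i+2}+b_iV_{i+1}+V_i$. Then $U_i=V_i\times V_{i+1}$ satisfies~\eqref{U} with
$(\alpha_i,\beta_i,\gamma_i)=(a_{i-1},b_i,1)$, and the substitution
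$\psi_i=(u_{i+1},\,u_{i+2}+b_iu_{i+1},\,u_i)^\top$ turns~\eqref{u} into the linear problem
$\psi_{i+1}=L_i\psi_i$ of that paper. Passing to its second Lax matrix, which is defined for all
$n$, only rescales the $u_i$.
\end{remark}

\section{The geometry of the spectral curve}

This section and the next one treat two cases together. In the \emph{twisted case}, $n\ge4$ and
$\cB$ is the affine space of all functions~\eqref{R}. In the \emph{closed case}, $n\ge5$ and $\cB$
is the affine subspace of those vanishing to order three at $(1,1)$.

Put $\varepsilon=1$ for even $n$ and $\varepsilon=0$ for odd $n$, and let
$$
f_0(\kappa)=\kappa^2-\varepsilon J_0\kappa+I_q,\qquad
f_\infty(\kappa)=J_q\kappa^2-\varepsilon I_0\kappa+1 .
$$
Define a monic cubic by $p(y)=R(1,y)$ in the twisted case, and by
$p(y)=\lim_{z\to1}(z-1)^{-3}R(z,1+(z-1)y)$ in the closed case.

\begin{definition}
A function $R\in\cB$ is \emph{admissible} if
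\begin{itemize}
\item[(a)] $I_qJ_q\ne0,1$, and $f_0f_\infty$ has four distinct roots;
\item[(b)] $R$ and $dR$ have no common zero with $z\ne0,1$;
\item[(c)] $p$ has three distinct roots.
\end{itemize}
\end{definition}

Assume (a). For fixed $k$ we have $z^nR\to I_qk-1$ as $z\to0$, and $R\to k^2(k-J_q)$ as $z\to\infty$.
This gives a branch $O_1$ with $k\to1/I_q$ and a branch $W_1$ with $k\to J_q$.
For $k=\kappa z^{-n/2}$ we have $z^{3n/2}R\to\kappa f_0(\kappa)$ as $z\to0$, and
$z^nR\to-f_\infty(\kappa)$ as $z\to\infty$. So the other two branches at each end are
$k\sim\kappa z^{-n/2}$, where $\kappa$ is a root of $f_0$ or of $f_\infty$, respectively.
For even $n$ they give points $O_2\ne O_3$ and $W_2\ne W_3$, and a \emph{marking} is an ordering
of each of these two pairs. For odd $n$ they give branch points $O_2=O_3$ and $W_2=W_3$.

Condition (a) also makes $R$ irreducible. Otherwise this monic cubic in $k$ has a root in
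$\C[z,z^{-1}]$. The root divides $z^{-n}$, so it is a monomial $cz^m$. By the list of branches,
either $m=0$ and $1/I_q=c=J_q$, or $m=-n/2$ and $f_0(c)=f_\infty(c)=0$. Both are excluded.

Since $k\ne0,\infty$ for $z\ne0,\infty$, the divisors of $z$ and $k$ on $\Gamma$ are
\begin{equation}\label{div}
\begin{aligned}
(z)&=O_1+O_2+O_3-W_1-W_2-W_3,\\
(k)&=\tfrac n2\,(W_2+W_3-O_2-O_3).
\end{aligned}
\end{equation}
If (c) holds, there are three distinct points $Q_1,Q_2,Q_3\in\Gamma$ over $z=1$.
The product of the values $k(Q_r)$ is $1$, and in the closed case each of them is $1$.

\begin{prop}\label{curve}
A generic $R\in\cB$ is admissible. For admissible $R$ the genus of $\Gamma$ is $n-1-\varepsilon$ in
the twisted case and $n-4-\varepsilon$ in the closed case.
\end{prop}

\begin{proof}
We use a form of Bertini's argument.

$(*)$ \emph{Let $F,G$ be regular functions on a smooth variety with finitely many common zeros, at
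which $dG\neq0$. Then $F+\lambda G$ has no critical zero, except for finitely many $\lambda$.}

Indeed, a critical zero with $G\ne0$ makes $-\lambda$ one of the finitely many critical values of
$F/G$, and each common zero is critical for at most one $\lambda$.

Let $\nu=0$ in the twisted case and $\nu=2$ in the closed case, and put
$$
G=(1-z^{-1})^\nu\,k\,(z^{\nu-n}-k)=-k^2(1-z^{-1})^\nu+kz^{-n}(1-z)^\nu .
$$
Take any $R\in\cB$. Then $R+\lambda G\in\cB$, and we claim that it is admissible for large $|\lambda|$.

(a) Both $I_q$ and $J_q$ increase by $\lambda$. The numbers $\varepsilon I_0,\varepsilon J_0$ do not
change, because $q>\nu$ for even $n$. So the four roots are asymptotic to $\pm(-\lambda)^{1/2}$ and
$\pm(-\lambda)^{-1/2}$.

(b) On the surface $z\ne0,1$, $k\ne0$, the function $G$ vanishes only along $k=z^{\nu-n}$, and
$dG\ne0$ there. By (a), $R+\lambda G$ is irreducible for large $|\lambda|$, so $R$ has finitely many
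zeros on that curve. Apply $(*)$.

(c) The cubic $p$ changes by $\lambda y(1-y)$ if $\nu=0$, and by $\lambda(2-n-y)$ if $\nu=2$.
Apply $(*)$ on the $y$-line.

The non-admissible functions form a constructible subset of $\cB$. It meets every line of
direction $G$ in a bounded, hence finite, set. So its dimension is less than $\dim\cB$.

Now let $R$ be admissible. By the list of branches, the discriminant $\prod_{r<s}(k_r-k_s)^2$ is a
Laurent polynomial in $z$ with lowest term of degree $-3n$ and highest term of degree $-n$.
Thus it has $2n$ zeros in $\C^*$. Over $z\ne1$ the plane curve is smooth, so the order of the
discriminant equals the total ramification of $\Gamma$ over that point. Over $z=1$ there is no
ramification, and the order is $3\nu$. Over $0$ and $\infty$ the ramification adds up to
$2-2\varepsilon$. The Riemann--Hurwitz formula gives $2g+4=2n-3\nu+2-2\varepsilon$.
\end{proof}

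\section{The spectral transform and its inverse}

Fix a dense open set $\cB^0\subset\cB$ of admissible functions, over which the curves $\Gamma$ form a
smooth projective family and the markings form an unramified cover. Let $\cX$ be the space of
spectral data $(R,\text{marking},[D])$ with $R\in\cB^0$ and $\deg D=g+2$.
We need two general facts of algebraic geometry.
\begin{itemize}
\item[(F1)] For a smooth projective family of connected curves with a section, the divisor classes of
a given degree form a variety, smooth of relative dimension $g$ over the base, and there is a
universal line bundle~\cite{kl}. In a family of line bundles over a variety, $h^0$ is upper
semicontinuous; if it is constant, the spaces of sections form a vector bundle~\cite[III.12]{har}.
\item[(F2)] An injective morphism between smooth complex varieties of the same pure dimension is an
open embedding. This is a standard consequence of Zariski's main theorem.
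\end{itemize}
In particular, $\cX$ is smooth of pure dimension $\dim\cB+g$.

\subsection{The direct transform.}

Suppose that the spectral function of a polygon $P$ lies in $\cB^0$. Since it is irreducible, the
eigenvalues of $T(z)$ are distinct for generic $z$. So the eigenvector with eigenvalue $k$ defines a
holomorphic map $\psi:\Gamma\to\CP^2$. Let $[D]$ be the pull-back of the class of a line. This is the
class of the pole divisor of the eigenvector, normalized to have sum of components~$1$.
For even $n$, let $O_3$ and $W_3$ be those points of the two pairs at which the middle coordinate of
$\psi$ vanishes.

If $\deg D=g+2$, and if for even $n$ this rule selects exactly one point of each pair, we obtain a
point $S(P)\in\cX$. This is the \emph{spectral map}. That it is defined for generic $P$ will follow
from the inverse construction.

\subsection{The inverse transform.}

Write $L(E)=\{f:(f)+E\ge0\}$. Given spectral data, choose a representative $D$ whose support avoids
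$Q_1,Q_2,Q_3$. Put $(A_i,B_i)=(O_3,W_2)$ for even $i$ and $(A_i,B_i)=(O_2,W_3)$ for odd $i$.
Define divisors $E_i$ of degree $g$ and $F_i$ of degree $g+1$ by
\begin{equation}\label{EF}
E_0=D-O_2-O_3,\qquad F_i=E_{i-1}+A_i=E_i+B_i\quad(i\in\Z).
\end{equation}
The divisor $E_i$ will give the side $\ell_i$, and $F_i$ the pencil of lines through $v_i$.
By~\eqref{div},
\begin{equation}\label{shift}
E_{i+n}=E_i-(k),\qquad F_i-O_1=F_{i+2}-W_1-(z).
\end{equation}

\begin{definition}
The spectral data are \emph{generic} if
\begin{equation}\label{gen}
L(F_i-X-Y)=0
\end{equation}
for all $i$ and all marked points $X,Y$, equal or not.
\end{definition}

By~\eqref{shift}, these are finitely many conditions. Each says that a class of degree $g-1$ is not
effective, and effective classes of this degree form a closed set of dimension at most $g-1$.
So generic data form an open set $\cX^0\subset\cX$, dense in every Jacobian.

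\begin{prop}\label{inverse}
There is a morphism $\Pi$ from $\cX^0$ to $\cP_n$ (to $\cC_n$ in the closed case) such that $S$ is
defined on its image and $S\circ\Pi=\mathrm{Id}$.
\end{prop}

\begin{proof}
\emph{1. The difference equation.}
Adding a point to a divisor raises $\dim L$ by at most one. So~\eqref{gen} and the Riemann--Roch
inequality give $\dim L(F_i-X)=1$ for every marked point $X$, and $\dim L(F_i)=2$.
By~\eqref{gen} again, \emph{distinct marked points $X$ give distinct lines $L(F_i-X)$ in the plane
$L(F_i)$.}

Let $u_i$ span $L(E_i)$. By~\eqref{shift} we may take $u_{i+n}=ku_i$. The functions $u_{i-1},u_i$
span the lines of $A_i,B_i$ in $L(F_i)$. Hence the third line $L(F_i-O_1)$ is spanned by a function
$w_i=u_{i-1}-\alpha_iu_i$ with $\alpha_i\ne0$. By~\eqref{shift}, $w_i/z$ spans the line of $W_1$ in
$L(F_{i+2})$, which differs from the lines spanned by $u_{i+1}$ and $u_{i+2}$. Therefore
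\begin{equation}\label{w}
w_i=u_{i-1}-\alpha_iu_i=z(\beta_iu_{i+1}+\gamma_iu_{i+2}),\qquad \alpha_i\beta_i\gamma_i\ne0 .
\end{equation}

\emph{2. The space $L(D)$.}
We have $F_1=D-O_3$, $E_1=D-O_3-W_3$ and $E_2=D-W_2-W_3$. Condition~\eqref{gen} includes
$L(E_i-X)=0$ for every marked point $X$. The functions $u_0,u_1,u_2\in L(D)$ are independent:
the first two form a basis of $L(D-O_3)$, and this space meets $L(E_2)$ in $L(E_2-O_3)=0$.

Every fibre $Z$ of the function $z$ is a divisor equivalent to $W_1+W_2+W_3$, so
\begin{equation}\label{fibre}
L(D-Z)\cong L(E_2-W_1)=0 .
\end{equation}
Hence $\dim L(D)=3$. Since each point $X\in\Gamma$ lies in a fibre, we also get $\dim L(D-X)\le2$.
Thus $u_0,u_1,u_2$ have no common zero as sections of $\mathcal O(D)$.

\emph{3. The polygon.} Put
$$
U_i=\bigl(u_i(Q_1),u_i(Q_2),u_i(Q_3)\bigr),\qquad
M^{-1}=\operatorname{diag}\bigl(k(Q_1),k(Q_2),k(Q_3)\bigr).
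$$
Then $U_{i+n}=U_iM^{-1}$ and $\det M=1$, and $M=\mathrm{Id}$ in the closed case.
By~\eqref{fibre} for $Z=Q_1+Q_2+Q_3$, the vectors $U_0,U_1,U_2$ are independent.
Evaluating~\eqref{w} at the $Q_r$ gives~\eqref{U} with non-zero coefficients. By induction in both
directions, any three of four consecutive $U_i$ are independent. So the $U_i$ are the equations of
the sides of a polygon with monodromy $M$. We take it as the value of $\Pi$.

Rescaling the $u_i$ does not change the sides. Changing the representative $D$ or the order of the
$Q_r$ changes the polygon by a projective transformation. So $\Pi$ is well defined.
It is a morphism, because by (F1) the lines $L(E_i)$ vary algebraically with the data.

\emph{4. Recovering the data.}
The coefficients in~\eqref{U} are unique, so~\eqref{w} is equation~\eqref{u} of our polygon.
Since $u_{i+n}=ku_i$, the column $(u_0,u_1,u_2)^\top$ is an eigenvector of $T(z)$ with eigenvalue $k$.
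The monic cubic $\det(k-T(z))$ therefore vanishes on the irreducible curve $R=0$, and so equals $R$.
Moreover, $\psi=(u_0:u_1:u_2)$, and by Step~2 the pull-back of a line has class $[D]$.
Finally, as a section of $\mathcal O(D)$, the middle coordinate $u_1\in L(D-O_3-W_3)$ vanishes at
$O_3$ and $W_3$. It vanishes at no other marked point $X$, because $L(E_1-X)=0$.
So the marking is recovered as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The genus is given by Proposition~\ref{curve}. Since $2q=n-1+\varepsilon$,
$$
\dim\cX^0=(2q+2)+(n-1-\varepsilon)=2n=\dim\cP_n .
$$
The morphism $\Pi$ is injective by Proposition~\ref{inverse}. By (F2), it is an isomorphism onto an
open set $\cU\subset\cP_n$, and its inverse is $S$. As $\cP_n$ is irreducible, $\cU$ is dense.
The spectral function has the form~\eqref{R} on $\cU$, hence everywhere by continuity.
\end{proof}

\begin{remark}\label{psl}
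A monodromy in $PSL(3,\C)$ has three lifts to $SL(3,\C)$, and the $I_j,J_j$ depend on the lift.
In~\cite{sol} this is the choice of a cube root in the normalization of $k$.
Replacing the function $k$ by $\omega k$, where $\omega^3=1$, replaces $(I_j,J_j)$ by
$(\omega^2I_j,\omega J_j)$. In Step~3 it keeps the sides and divides $M$ by $\omega$.
So if $\cB^0$ is chosen invariant under this action, then $\Pi$ is equivariant.
Forgetting the lift thus amounts to taking the spectral data modulo $k\mapsto\omega k$.
\end{remark}

\subsection{The dynamics.}

We prove Theorem~\ref{B} in a form that also describes relabelling. Let $[D_{i,t}]$ correspond to the
$t$-th image of the polygon, renumbered so that its $i$-th vertex has index $0$. Then
\begin{equation}\label{Dit}
[D_{i,t}]=\left[D_{0,0}-tO_1+\fl{1+i}O_2+\fl{i}O_3+\fl{1+t-i}W_2+\fl{t-i}W_3\right].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B} and of~\eqref{Dit}]
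Let $\tau$ be the automorphism of $\cX$ that replaces $D$ by $D-O_1+W_2$ and then exchanges the names
of $W_2$ and $W_3$. For $x\in\cX$, the divisors $E_i'=F_i-O_1$ satisfy
$$
E_0'=(D-O_1+W_2)-O_2-O_3,\qquad E'_{i-1}+A_i=E_i'+B_{i-1}.
$$
So they are the divisors that~\eqref{EF} assigns to the sides for the data $\tau(x)$.
Suppose that $x$ and $\tau(x)$ are generic. The space $L(E_i')$ is spanned by $w_i$.
By~\eqref{w}, the values of $w_i$ at $Q_1,Q_2,Q_3$ form the vector~\eqref{U}, which is the equation of
the diagonal $v_iv_{i+2}$. Hence
$$
\Pi(\tau(x))=\cT(\Pi(x)).
$$
Thus $S\circ\cT=\tau\circ S$ on a dense open set of polygons, and by continuity on all of
$\cU\cap\cT^{-1}(\cU)$. Likewise $\cT$ preserves $R$ wherever it is defined.
Iterating $\tau$ gives Theorem~\ref{B}. Its hypothesis holds for all $t$ at once if $[D]$ avoids
countably many hypersurfaces of $J(\Gamma)$.

Renumbering by one step replaces each $E_j$ by $E_{j+1}$, which preserves~\eqref{gen}.
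By~\eqref{EF}, it adds $O_2-W_3$ to $D$ and then exchanges the names in both pairs.
On the terms with $W_2,W_3$ this is inverse to $\tau$, and~\eqref{Dit} follows.
\end{proof}

\section{Closed polygons}

For a closed quadrilateral all vertices of the image coincide, which explains the assumption $n\ge5$.
Propositions~\ref{curve} and~\ref{inverse} already cover the closed case, so it remains to describe $\cB$.

\begin{proof}[Proof of Theorem~\ref{C}]
In the local coordinates $z=e^s$, $k=1+\kappa$ we have
$$
R=\kappa^3+(3-\xi)\kappa^2+(3-2\xi+\eta)\kappa+(1-\xi+\eta-e^{-ns}),
$$
where $\xi=\sum J_je^{(j-q)s}$ and $\eta=e^{-ns}\sum I_je^{(q-j)s}$. The point $(1,1)$ is triple if and
only if the three brackets are $O(s)$, $O(s^2)$ and $O(s^3)$, respectively.
Put $\xi_r=\sum(q-j)^rJ_j$ and $\eta_r=\sum(q-j)^rI_j$. The constant terms vanish exactly when
$\xi_0=\eta_0=3$, and then, modulo $s^3$,
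$$
\xi=3-\xi_1s+\tfrac12\xi_2s^2,\qquad
\eta=3+(\eta_1-3n)s+\tfrac12(\eta_2-2n\eta_1+3n^2)s^2 .
$$
The linear terms of the last two brackets give $2\xi_1+\eta_1=3n$ and $\xi_1+\eta_1=2n$, that is,
$\xi_1=\eta_1=n$. The quadratic term of the last bracket then gives $\xi_2=\eta_2$.
These conditions are equivalent to~\eqref{rel}. They are independent, because $1,j,j^2$ are
independent functions on $\{0,\dots,q\}$ for $q\ge2$. Hence $\dim\cB=2q-3$, and by
Proposition~\ref{curve}
$$
\dim\cX^0=(2q-3)+(n-4-\varepsilon)=2n-8=\dim\cC_n .
$$
By Proposition~\ref{inverse} and (F2), $\Pi$ is an isomorphism of $\cX^0$ onto a dense open set
$\cU\subset\cC_n$, with inverse $S$. Relations~\eqref{rel} hold on $\cU$, hence on all of $\cC_n$.
The proof of Theorem~\ref{B} applies unchanged. It shows in particular that the pentagram map is
defined for generic closed $n$-gons.
\end{proof}

\begin{remark}
The statement of~\cite{sol} that the triple point distinguishes closed polygons has to be read in
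terms of spectral data, as in Theorem~\ref{C}. The five relations alone cut out a subset of
codimension at most $5$ in $\cP_n$, while $\cC_n$ has codimension $8$. The other three dimensions are
lost by taking $[D]$ of degree $g+2$ on the normalized curve, whose genus is smaller by $3$.
\end{remark}

\begin{remark}
For closed pentagons the function $(zk-z^{-1})/(z-1)$ has divisor $4W_2-O_1-3O_2$.
So $[D_{0,1}]=[D_{3,0}]$ by~\eqref{Dit}. This is Clebsch's theorem: a pentagon is projectively
equivalent to its pentagram image, with each new vertex matched to the opposite old one.
\end{remark}

\begin{thebibliography}{99}

\bibitem{fock} V.~Fock, \emph{Inverse spectral problem for GK integrable systems}, arXiv:1503.00289.

\bibitem{fm} V.~Fock, A.~Marshakov, \emph{Loop groups, clusters, dimers and integrable systems},
arXiv:1401.1606.

\bibitem{ggk} T.~George, A.~Goncharov, R.~Kenyon, \emph{The inverse spectral map for dimers},
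arXiv:2207.10146.

\bibitem{gk} A.~Goncharov, R.~Kenyon, \emph{Dimers and cluster integrable systems},
Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013); arXiv:1107.5588.

\bibitem{har} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{iz} A.~Izosimov, \emph{Pentagram maps and refactorization in Poisson--Lie groups},
Adv. Math. 404 (2022); arXiv:1803.00726.

\bibitem{kl} S.~Kleiman, \emph{The Picard scheme}, in: Fundamental Algebraic Geometry,
Math. Surveys Monogr. 123, AMS, 2005.

\bibitem{kr} I.~Krichever, \emph{Commuting difference operators and the combinatorial Gale transform},
Funct. Anal. Appl. 49 (2015), 175--188.

\bibitem{vmm} P.~van Moerbeke, D.~Mumford, \emph{The spectrum of difference operators and algebraic
curves}, Acta Math. 143 (1979), 93--154.

\bibitem{ost10} V.~Ovsienko, R.~Schwartz, S.~Tabachnikov, \emph{The pentagram map: a discrete
integrable system}, Comm. Math. Phys. 299 (2010), 409--446.

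\bibitem{ost13} V.~Ovsienko, R.~Schwartz, S.~Tabachnikov, \emph{Liouville--Arnold integrability of the
pentagram map on closed polygons}, Duke Math. J. 162 (2013), 2149--2196.

\bibitem{s92} R.~Schwartz, \emph{The pentagram map}, Experiment. Math. 1 (1992), 71--81.

\bibitem{s08} R.~Schwartz, \emph{Discrete monodromy, pentagrams, and the method of condensation},
J. Fixed Point Theory Appl. 3 (2008), 379--409.

\bibitem{sol} F.~Soloviev, \emph{Integrability of the pentagram map}, Duke Math. J. 162 (2013),
2815--2853; arXiv:1106.3950.

\bibitem{wei} M.~Weinreich, \emph{The algebraic dynamics of the pentagram map},
Ergodic Theory Dynam. Systems 43 (2023); arXiv:2104.06211.

\end{thebibliography}

\end{document}
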